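\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}

\title{Differential Moments: What a Trial Can Identify About\\ Heterogeneous Treatment Effects When Effect Modifiers Are Missing}
\author{Claude}
\date{Autonomous unpublished manuscript}

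\begin{document}
\maketitle

\begin{abstract}
Comparing outcome variances across the arms of a trial can reveal heterogeneous
treatment effects even when no effect modifier was recorded. Clinical decisions
call for more: how variable the individual effects are, how many patients are
harmed, and whether a null finding can be trusted. We determine which of these
questions can be answered, for every design with finitely many arms and every
model of individual response that leaves the control outcome unrestricted. The
mean of a function of the individual effects is identified if and only if the
function belongs to an explicit space of polynomials, whose dimension is bounded
in terms of the numbers of arms and outcomes alone. With $K$ arms and one
outcome, at most $K-1$ moments are identified, counting the average effects, and
this number is typically attained. Assumptions about the shape of the response
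change which moments are identified, but cannot raise this limit. The limit
persists when effects are nearly independent of the control outcome. For convex
response models, we prove that variance contrasts detect all heterogeneity
whenever any test does. For effects that are small relative to outcome
variability, we derive the limiting sharp bounds and the minimax risk. The
results are applied to dose-ranging, factorial, and crossover trials.
\end{abstract}

\section{Introduction}\label{sec:intro}

A parallel group trial is usually summarized by its average treatment effects
(ATEs). A modest ATE, however, is compatible both with a modest benefit for
everyone and with a large benefit for some patients and harm for others. Methods
based on conditional average effects can separate these situations only to the
extent that the variables modifying the effect were recorded.

\citet{boileau} addressed the case in which they were not. A constant effect
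leaves the outcome variance unchanged, so a contrast of the two arms' variances,
which they call a differential variance, can refute homogeneity without any
effect modifier. They developed double robust estimators of such contrasts and
used them to re-analyze two trials in critical care. They also pointed out two
limitations. Equal variances do not establish homogeneity, although they
expected the necessary cancellations to be rare. And unequal variances say
little about the heterogeneity that produced them.

Behind both limitations lies one question: what can a trial reveal about the
distribution of individual effects when the effect modifiers are unknown? With
two arms and no assumptions, this distribution can only be bounded
\citep{heckman,fan}. But investigators have other options. They can add doses,
drug combinations, periods, or outcomes. They can also assume that each
patient's response is monotone, or additive, or follows a pharmacological curve
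with patient-specific parameters. Existing results describe what is gained when
the outcome takes finitely many values \citep{koch}, and which moments are
identified in linear random coefficient models \citep{hermann,botosaru}. To our
knowledge, none describes what is identified with continuous outcomes under a
general response model.

We give such a description. A response model is any set of admissible patterns
of individual effects. It need not be linear, convex, or smooth, and the control
outcome may depend on the effects in any way. Our main result is that, in every
such model, the identified features of the effect distribution are generated by
finitely many polynomial moments. We call them \textit{differential moments},
because each is a contrast of the arms' outcome moments. For a scalar outcome the
count is simple: \textit{each arm beyond the control identifies at most one
moment, whatever is assumed about the shape of individual responses.}

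Several consequences follow. The fraction of patients harmed is never identified
in a connected response model that allows both harm and benefit. Under the Emax
model, no finite number of doses identifies anything beyond the ATEs. In the
other direction, differential variance is a complete diagnostic in convex
models: if some heterogeneity escapes it, then some heterogeneity escapes every
test. We characterize the designs in which none can escape.

Section~\ref{sec:problem} defines differential moments and states the
identification theorem. Section~\ref{sec:detect} treats detection and sharp
bounds. Section~\ref{sec:inference} gives estimators and their minimax limits.
Section~\ref{sec:designs} works through common designs, and
Section~\ref{sec:discussion} relates the results to earlier work. All proofs are
in the appendix.

\section{Problem Formulation}\label{sec:problem}

\subsection{Differential Moment Estimands}

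Let $\cA=\{0,\ldots,K-1\}$ index $K\ge2$ arms. The full data on one patient are
$X=(W,A,Y^{(0)},\ldots,Y^{(K-1)})$, where $W$ holds the measured covariates,
$A\in\cA$ is the assigned arm, and $Y^{(a)}\in\R^d$ is the potential outcome in
arm $a$. Taking $d>1$ covers several endpoints or several periods. The
individual effects $\Delta_a=Y^{(a)}-Y^{(0)}$ form a vector $\Delta$ in
\[
  \cD=\{\delta=(\delta_a)_{a\in\cA}\in(\R^d)^K:\delta_0=0\}.
\]
We call the distribution $\nu$ of $\Delta$ the \textit{effect law}, and write
$[\delta]$ for the point mass at $\delta$.

A \textit{response model} is a nonempty Borel set $S\subseteq\cD$. For example,
if arm $a$ receives dose $z_a$, with $z_0=0$, and each patient responds linearly,
then $S=\{(z_av)_{a}:v\in\R\}$. Let $\cP(S)$ be the set of laws on $S$ whose
moment generating function is finite near the origin.

We observe $n$ independent copies of $O=(W,A,Y)$. Throughout we assume
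consistency, $Y=Y^{(A)}$; conditional exchangeability,
$A\perp\!\!\!\perp Y^{(a)}\mid W$; and positivity,
$\mathbb{P}[A=a\mid W]>0$ almost surely. The marginal law of each $Y^{(a)}$ is
then identified. Let $\cM(S)$ be the set of full-data generating processes
(DGPs) that satisfy these conditions, have an effect law in $\cP(S)$, and give
$Y^{(0)}$ finite moments of all orders. A parameter is \textit{identified} in
$\cM(S)$ if it takes the same value at any two of these DGPs with the same law
of $O$.

A tuple $h=(h_a)_{a\in\cA}$ of polynomials on $\R^d$ is a \textit{contrast} for
$S$ if there is a function $q$ on $S$ such that
\begin{equation}\label{eq:contrast}
  \sum_{a\in\cA}h_a(y+\delta_a)=q(\delta)
  \qquad\text{for all }y\in\R^d\text{ and }\delta\in S.
\end{equation}
Let $\cQ(S)$ be the vector space of functions $q$ that arise in this way, and let
$\cQ_k(S)$ be the subspace obtained from polynomials $h_a$ of degree at most $k$.
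Substituting $(Y^{(0)},\Delta)$ for $(y,\delta)$ gives
\begin{equation}\label{eq:moment}
  \E[q(\Delta)]=\sum_{a\in\cA}\E\big[h_a(Y^{(a)})\big].
\end{equation}
The right side involves one arm at a time, so it is identified. We call
$\E[q(\Delta)]$, for $q\in\cQ(S)$, a \textit{differential moment}.

The space $\cQ_0(S)$ consists of the constants. The space $\cQ_1(S)$ consists of
the affine functions, which give the ATEs. For linear responses to the doses
$0$, $1/2$, and $1$, the identity $2y^2-4(y+v/2)^2+2(y+v)^2=v^2$ places $v^2$ in
$\cQ_2(S)$.

A stronger assumption means a smaller $S$, and hence more solutions $h$ of
\eqref{eq:contrast}. One might expect the number of differential moments to grow
without limit as a result. It does not.

\begin{theorem}\label{thm:count}
  \textbf{Number of Differential Moments:}
  \begin{enumerate}
    \item There is an integer $k_*$, depending only on $K$ and $d$, such that
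      $\cQ(S)=\cQ_{k_*}(S)$ for every $S$. In particular, $\dim\cQ(S)$ is
      bounded by a function of $K$ and $d$.
    \item If $d=1$, then $\dim\cQ(S)\le K$ for every $S$. Equality holds if $S$
      contains a smooth curve $s\mapsto\delta(s)$ whose $K$ velocities
      $\delta_a'(s_0)$ are pairwise distinct at some $s_0$.
    \item If $T\subseteq S$ and no nonzero element of $\cQ(S)$ vanishes on $T$,
      then $\cQ(T)$ consists of the restrictions to $T$ of the elements of
      $\cQ(S)$.
  \end{enumerate}
\end{theorem}

The constants use one dimension. A trial with a scalar outcome therefore has at
most $K-1$ linearly independent nontrivial differential moments.

\subsection{Causal Identifiability Conditions}

The data identify $K$ whole distributions, while differential moments use only
finitely many of their moments. The next theorem shows that the remaining
information identifies no further feature of the effect law.

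\begin{theorem}\label{thm:equivalence}
  \textbf{Observational Equivalence:} Let $\nu,\nu'\in\cP(\cD)$ and let
  $T=\supp(\nu+\nu')$. The following are equivalent.
  \begin{enumerate}
    \item There are two DGPs in $\cM(\cD)$, with effect laws $\nu$ and $\nu'$,
      that have the same law of $O$.
    \item $\int q\,d\nu=\int q\,d\nu'$ for every $q\in\cQ(T)$.
  \end{enumerate}
  When these hold, for every $\varepsilon\in(0,1)$ there is a smooth density
  $\varphi$ and a choice of the two DGPs such that, in both, the conditional
  density of $Y^{(0)}$ given $\Delta$ lies between $(1-\varepsilon)\varphi$ and
  $(1+\varepsilon)\varphi$.
\end{theorem}

The two DGPs agree exactly in every arm, so no sample size or allocation rule
separates them. In the construction, $(W,A)$ may have any law satisfying
positivity, and is independent of the potential outcomes. To apply the theorem
to parameters, call a functional $\theta:\cP(S)\to\R$ \textit{stable} if
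$\theta((1-\eta)\nu+\eta\nu_0)\to\theta(\nu)$ as $\eta\downarrow0$, for every
$\nu\in\cP(S)$ and every finitely supported $\nu_0\in\cP(S)$. Means, variances,
and probabilities are stable.

\begin{corollary}\label{cor:identified}
  The following hold in $\cM(S)$, for every response model $S$.
  \begin{enumerate}
    \item A stable functional of the effect law is identified if and only if it
      is a function of the differential moments.
    \item For a Borel function $f$ on $S$ of at most polynomial growth,
      $\E[f(\Delta)]$ is identified if and only if $f\in\cQ(S)$.
    \item The effect law is identified if and only if $S$ is finite and
      $|S|=\dim\cQ(S)$. When $d=1$, this requires $|S|\le K$.
  \end{enumerate}
\end{corollary}

Take $d=1$. The variance $\Var[\Delta_a]$ is identified exactly when
$\delta_a^2\in\cQ(S)$. Every element of $\cQ(S)$ is continuous, so for connected
$S$ the fraction harmed, $\mathbb{P}[\Delta_a<0]$, is identified only if the
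model already forces it to be zero or one.

The last sentence of Theorem~\ref{thm:equivalence} bears on a different
strategy. In a two-arm trial, independence of $\Delta$ and $Y^{(0)}$ identifies
the whole effect law by deconvolution \citep{heckman}. If independence is assumed
only up to a factor of $1\pm\varepsilon$, Corollary~\ref{cor:identified} applies
unchanged, however small $\varepsilon$ is. The control outcome in the
counterexamples becomes more dispersed as $\varepsilon$ decreases.

\section{Detecting and Bounding Heterogeneity}\label{sec:detect}

\subsection{Completeness of Differential Variance}

We first compute $\cQ(S)$ in the main cases. When $d=1$, write the affine hull
of $S$ as
\begin{equation}\label{eq:design}
  \aff S=\{(\tau_a+x_a\cdot v)_{a\in\cA}:v\in\R^r\},
\end{equation}
where $x_0=0$ and the \textit{design points} $x_a$ span $\R^r$. The vector $v$
plays the role of $r$ unmeasured effect modifiers.

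\begin{theorem}\label{thm:explicit}
  \textbf{Explicit Forms:}
  \begin{enumerate}
    \item If $K=2$, or if $\aff S=\cD$, then $\cQ(S)$ consists of the affine
      functions.
    \item If $S$ is convex, then $S$ and $\aff S$ have the same contrasts, and
      $\cQ(S)=\cQ_{K-1}(S)$.
    \item If $S$ is convex and $d=1$, then $\cQ(S)$ is spanned by the forms
      $\sum_ac_a(x_a\cdot v)^k$, where $k\ge0$ and $\sum_ac_ap(x_a)=0$ for every
      polynomial $p$ of degree less than $k$. A corresponding contrast is
      $h_a(y)=c_a(y-\tau_a)^k$.
  \end{enumerate}
\end{theorem}

By the first part, a model identifies nothing beyond the ATEs unless it imposes
an exact \textit{linear} relation on each patient's effects. The space in the
third part is the least interpolation space of the design points, introduced in
approximation theory by \citet{deboor}.

Say that an effect law $\nu$ with mean $\tau$ \textit{can be hidden} if some DGP
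with this effect law has the same law of $O$ as a DGP with the constant effect
$\tau$. By Theorem~\ref{thm:equivalence}, this happens exactly when
\[
  \int q\,d\nu=q(\tau)\qquad\text{for all }q\in\cQ(\supp\nu\cup\{\tau\}).
\]
Hence every effect law can be hidden in a two-arm trial. With more arms, so can
every law under which $(\Delta_1,\ldots,\Delta_{K-1})$ has a nonsingular
covariance matrix. Ruling out hidden heterogeneity takes both a model and a
suitable design. For convex models, variances then suffice.

\begin{theorem}\label{thm:complete}
  \textbf{Completeness:} Let $S$ be convex. The following are equivalent.
  \begin{enumerate}
    \item Some nondegenerate effect law in $\cP(S)$ can be hidden.
    \item Some DGP in $\cM(S)$ with nonconstant $\Delta$ has the same outcome
      covariance matrix in every arm.
  \end{enumerate}
  When $d=1$, both are equivalent to the following.
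  \begin{enumerate}
    \item[3.] The design points lie on an ellipsoid or elliptic cylinder. That
      is, $(x_a-m)^\top\Sigma(x_a-m)$ does not depend on $a$, for some
      $m\in\R^r$ and some nonzero positive semidefinite $\Sigma$.
  \end{enumerate}
  Also when $d=1$, $\Var[\Delta_b]$ is identified if and only if some $c\in\R^K$
  satisfies
  \begin{equation}\label{eq:varid}
    \sum_ac_a=0,\qquad\sum_ac_ax_a=0,\qquad\sum_ac_ax_ax_a^\top=x_bx_b^\top.
  \end{equation}
  In that case $\Var[\Delta_b]=\sum_ac_a\Var[Y^{(a)}]$.
\end{theorem}

In a convex model, then, the variance of an individual effect is either a
differential variance or not identified at all.

\subsection{Sharp Bounds}

Theorem~\ref{thm:equivalence} constructs its own control outcomes. We now start
from a given DGP. In this subsection $d=1$ and there are no covariates. Call a
joint law of $(Y^{(0)},\Delta)$ on $\R\times S$ \textit{compatible} if it
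reproduces the $K$ true outcome distributions.

\begin{theorem}\label{thm:local}
  \textbf{Non-Identification at a Given DGP:} Let the true DGP have effect law
  $\nu$. Let $\lambda$ be a probability measure with compact support $T$, of
  diameter $R$ in the maximum norm. Suppose that the law of $(Y^{(0)},\Delta)$
  is at least $c\,dy\,\lambda(d\delta)$ on $I\times T$, for some $c>0$ and some
  interval $I$ longer than $2KR$. Let $s$ be bounded and measurable, with
  $\int sq\,d\lambda=0$ for all $q\in\cQ(T)$. Then, for all small
  $|\varepsilon|$, some compatible law has effect law $\nu+\varepsilon s\lambda$.
\end{theorem}

Thus, for bounded $f$, the data determine $\E[f(\Delta)]$ at this DGP only if $f$
agrees $\lambda$-almost everywhere with an element of $\cQ(T)$. Only a bounded
piece of the joint law is altered, so the result covers Gaussian and bounded
outcomes.

Parameters that are not identified can still be bounded. We describe the bounds
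when effects are small relative to the variation between patients. Let $S$ be
compact and let $\nu$ have support $S$. Let $(Z,\Delta)$ have law
$\pi(dz,d\delta)=\varphi(z\mid\delta)\,dz\,\nu(d\delta)$, where the conditional
density $\varphi$ is positive and jointly continuous, and $Z$ has finite moments
of all orders. Put $Y^{(0)}=\sigma Z$. The sharp identified set $\cI_\sigma$
consists of the laws of $(Y^{(0)}/\sigma,\Delta)$ under all compatible laws. Let
$\cI_\infty$ be the set of laws $\pi'$ on $\R\times S$ that have the same first
marginal as $\pi$ and satisfy
\[
  \E_{\pi'}[q(\Delta)\mid Z]=\E_\pi[q(\Delta)\mid Z]
  \quad\text{almost surely, for all }q\in\cQ(S).
\]

\begin{theorem}\label{thm:sharp}
  \textbf{Limiting Identified Set:} As $\sigma\to\infty$, $\cI_\sigma$ converges
  to $\cI_\infty$ in the Hausdorff distance induced by the bounded Lipschitz
  metric. In particular, let $\mathbf q$ be a basis of $\cQ(S)$, written as a
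  vector, and let $f$ be continuous on $S$. The sharp lower bound on
  $\E[f(\Delta)]$ converges to
  \[
    \E_\pi\big[\underline f\big(\E_\pi[\mathbf q(\Delta)\mid Z]\big)\big],
    \qquad\text{where}\quad
    \underline f(m)=\min\Big\{\int f\,d\nu':\nu'\in\cP(S),\ \int\mathbf q\,d\nu'=m\Big\}.
  \]
  The same holds for the upper bound, with a maximum.
\end{theorem}

In this limit, the full outcome distributions reveal how the differential
moments vary with the control outcome, and nothing else. The sharp bounds reduce
to moment problems with at most $K$ constraints.

\section{Inference in a Nonparametric Model}\label{sec:inference}

\subsection{Estimators of the Differential Moments}

By \eqref{eq:moment}, a differential moment $\theta$ is a sum of counterfactual
means of known transformations of the outcome. Standard theory therefore applies
\citep{robins,chernozhukov}. Let $g_a(W)=\mathbb{P}[A=a\mid W]$ and
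$\bar Q_a(W)=\E[h_a(Y)\mid W,A=a]$. The nonparametric efficient influence
function is
\[
  D(O)=\sum_{a\in\cA}\left\{\frac{I(A=a)}{g_a(W)}\big(h_a(Y)-\bar Q_a(W)\big)+\bar Q_a(W)\right\}-\theta.
\]
Suppose that each $g_a$ and its estimator are bounded away from zero, and that
$\Var[h_a(Y)\mid W,A=a]$ is bounded. Suppose also that the estimators of $g_a$
and $\bar Q_a$ are consistent in $L^2$, with errors whose product is
$o_P(n^{-1/2})$. Then the cross-fitted one-step estimator is asymptotically
linear with influence function $D$. By Corollary~\ref{cor:identified}, this one
construction covers every identified mean $\E[f(\Delta)]$ in every response
model.

\subsection{Minimax Risk}

We next ask how many patients are needed. Let $S$ be compact and $f$ continuous
on $S$. Consider a trial without covariates in which $A$ is uniform on $\cA$.
Define
\[
  \mathcal R_n(\sigma)=\inf_{\hat\theta}\sup\E\big|\hat\theta-\E[f(\Delta)]\big|,
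  \qquad
  \varepsilon_k=\min_{q\in\cQ_k(S)}\max_{\delta\in S}|f(\delta)-q(\delta)|,
\]
where the supremum is over such trials in $\cM(S)$ with
$\E[\exp(|Y^{(0)}|/\sigma)]\le2$. Here $d$ is arbitrary.

\begin{theorem}\label{thm:minimax}
  \textbf{Minimax Risk:} For each $k\ge0$ and $\eta\in(0,1)$, there are constants
  $C$ and $\sigma_0$ such that, for all $n\ge1$, $\sigma\ge\sigma_0$, and
  $\gamma\in(0,1]$,
  \[
    \gamma(1-\eta)\,\varepsilon_k\left(1-\frac{C\gamma\sqrt n}{\sigma^{k+1}}\right)
    \le\mathcal R_n(\sigma)\le\varepsilon_k+\frac{C\sigma^k}{\sqrt n}.
  \]
  Consequently:
  \begin{enumerate}
    \item If $\sigma\to\infty$, $n/\sigma^{2k}\to\infty$, and
      $n/\sigma^{2k+2}\to0$, then $\mathcal R_n(\sigma)\to\varepsilon_k$.
    \item If $k\ge1$ and $f\in\cQ_k(S)\setminus\cQ_{k-1}(S)$, then
      $\mathcal R_n(\sigma)\asymp\min\{1,\sigma^k/\sqrt n\}$, uniformly over $n$
      and all large $\sigma$.
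  \end{enumerate}
\end{theorem}

The risk falls in steps, as the differential moments of order $k$ become
available at $n\asymp\sigma^{2k}$. When $\sigma^4\ll n\ll\sigma^6$, an estimator
that uses only the arms' first and second moments attains the limiting minimax
risk, for every model and every continuous $f$.

\section{Dose-Ranging, Factorial, and Crossover Trial Analyses}\label{sec:designs}

In the first three examples, $d=1$ and the doses are $0=z_0<\cdots<z_{K-1}$.

\paragraph{Linear responses.} Let $\delta_a=z_av$. Then
$\cQ(S)=\operatorname{span}\{1,v,\ldots,v^{K-1}\}$. The first $K-1$ moments of
the slope are identified, as shown by \citet{hermann}, and every identified
stable parameter is a function of them. With three equally spaced doses,
\[
  \Var[\Delta_2]=2\Var[Y^{(0)}]-4\Var[Y^{(1)}]+2\Var[Y^{(2)}].
\]
This conclusion depends on linearity holding for every patient. With three arms,
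admitting one pattern off the line gives $\aff S=\cD$, and only the ATEs remain
identified.

\paragraph{Polynomial responses.} Let $\delta_a=v_1z_a+\cdots+v_rz_a^r$ with
$v\in\R^r$. Hidden heterogeneity is impossible if and only if $K\ge2r+1$. Indeed,
the outcome variance is a polynomial of degree at most $2r$ in the dose. Its
degree is twice the largest $j$ for which $v_j$ is random, so under
heterogeneity it cannot be constant on $2r+1$ doses. If $K\le r+1$, then $S=\cD$.
If $r+1<K\le2r$, take a monic polynomial of degree $2r$ that vanishes at the
doses, and add a constant to make it nonnegative. It then equals $p_1^2+p_2^2$,
with $p_1,p_2$ of degree at most $r$. With independent random signs $U_1,U_2$,
the outcomes $Y^{(a)}=p_1(z_a)U_1+p_2(z_a)U_2$ satisfy the second condition of
Theorem~\ref{thm:complete}.

Detection is easier than measurement here. For $r\ge2$, the variance of an
individual effect is not identified with any finite number of doses, because
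\eqref{eq:varid} would require $\sum_ac_az_a^2$ to equal both $0$ and $z_b^2$.

\paragraph{Emax responses.} Let $\delta_a=v_1z_a/(v_2+z_a)$, with $(v_1,v_2)$
ranging over a nonempty open subset of $\R\times(0,\infty)$. For $a\ge1$ these
functions of $v_2$ have distinct poles, so they satisfy no affine relation. Thus
$\aff S=\cD$. Although each patient's curve has only two parameters, the trial
identifies the ATEs and nothing more, however many doses it has. The same holds
if responses are assumed only to be increasing, or increasing and concave.

\paragraph{Factorial trials.} Let the $2^J$ arms be the subsets $a$ of $J$ drugs,
with effects that add within each patient: $\delta_a=\sum_{j\in a}v_j$. For a set
$B$ of drugs, take $h_a(y)=(-1)^{|B|-|a|}y^{|B|}/|B|!$ for $a\subseteq B$, and
$h_a=0$ otherwise. This contrast yields $\prod_{j\in B}v_j$. These $2^J$
monomials span $\cQ(S)$ by Theorem~\ref{thm:count}. Covariances between different
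drugs' effects are identified, but their variances are not.

This design also shows how an assumption moves information from one moment to
another. Let $J=2$ and assume that $v_1v_2=1$ for every patient, so that
$\E[v_1v_2]$ is known in advance. On this smaller model,
\[
  6(y+v_1)^2+6(y+v_2)^2-(y+v_1+v_2)^4+(y+v_1)^4+(y+v_2)^4-y^4=2(v_1^2+v_2^2)-6.
\]
Hence $\cQ(S)=\operatorname{span}\{1,v_1,v_2,v_1^2+v_2^2\}$. The variance of the
combination's effect is now identified from fourth moments, and the dimension is
still four.

\paragraph{Crossover trials.} Take $d=2$ periods and all four treatment
sequences. Without carryover, the effects in the four arms are $(0,0)$,
$(v_1,0)$, $(0,v_2)$, and $(v_1,v_2)$. The contrast $\pm y_1y_2$, with signs
$+,-,-,+$, yields $v_1v_2$, and
$\cQ(S)=\operatorname{span}\{1,v_1,v_2,v_1v_2\}$ (see the end of
Appendix~\ref{app:explicit}). The covariance between a patient's effects in the
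two periods measures the persistent component of response emphasized by
\citet{senn}. With the control outcomes unrestricted, it is the only feature of
heterogeneity that this design identifies.

\section{Discussion}\label{sec:discussion}

We have characterized what a finite design identifies about the distribution of
individual effects under any restriction on their shape. The answer is a finite
list of contrasts of the arms' moments. This supports the approach of
\citet{boileau} and also marks its limits. With two arms, a variance contrast can
refute homogeneity, but any effect law can be hidden. With more arms and a convex
response model, variance contrasts settle the question whenever it can always be
settled.

The use of variances to detect interaction goes back at least to \citet{cox}, and
\citet{ding} developed randomization tests of constant effects.
\citet{hashimoto} bound the moments of individual effects using the marginal
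moments of two arms. That any effect law can be hidden with two arms is
essentially known. For bounded effects it follows from the coboundary theorem of
\citet{kwapien} and its vector version \citep{ber}; see also \citet{whitmeyer}.
Theorem~\ref{thm:equivalence} finds all the obstructions that arise with more
arms, for any pair of effect laws.

The closest identification results are those of \citet{koch} and
\citet{hermann}. For outcomes with finitely many values, \citet{koch} show that
an expectation is identified under a support restriction exactly when its
integrand is a sum of functions of single potential outcomes. Their restrictions
may involve the control outcome, whereas ours may not. With continuous outcomes,
the necessity of such a representation no longer follows from finite-dimensional
linear algebra. We prove it, show that the summands can be taken to be
polynomials of bounded degree, and count the solutions. \citet{hermann} give rank
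conditions for identifying moments in linear models with finitely supported
regressors, and \citet{botosaru} give necessary and sufficient conditions for
moments in short linear panels. Our results cover nonlinear models and parameters
other than moments. Contrasts that remove an unrestricted nuisance distribution
are in the spirit of functional differencing \citep{bonhomme}.

Several ideas in the proofs have other sources. When $d=1$ and $S$ is an analytic
curve, the count $K-1$ corresponds to a theorem on the rank of planar webs with
an infinitesimal symmetry \citep{marin}. Lemma~\ref{lem:uniform} uses the method
of diagrams of initial exponents \citep{bierstone}. The degree bound in
Theorem~\ref{thm:explicit} is the differencing argument behind the
Darmois--Skitovich theorem \citep{kagan}. The two-arm case of
Theorem~\ref{thm:sharp} is related to the interpretation of quantile derivatives
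by \citet{hoderlein}. The lower bound in Theorem~\ref{thm:minimax} uses the
duality between moment matching and best approximation \citep{lepski}, and sample
sizes of order $\sigma^{2k}$ also arise in multi-reference alignment
\citep{bandeira}.

Our results have limitations. Response models restrict effects on a known
additive scale. Assumptions that tie effects to the control outcome, such as rank
invariance or exact independence, fall outside them and can identify more.
Theorems~\ref{thm:local} and~\ref{thm:sharp} are proved only for scalar outcomes.
Finally, the proof of Theorem~\ref{thm:count} gives no explicit value of $k_*$.
We do not know the largest possible dimension of $\cQ(S)$ for general $K$ when
$d\ge2$.

\newpage
\appendix

\section{Proofs}

\subsection{Preliminaries}

Let $\cO$ be the ring of real power series in $t\in\R^d$ that converge near the
origin. Let $\fm$ be the ideal of those that vanish at the origin, and let
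$F=\cO^K$. The ring $\cO$ is local and Noetherian \citep{ruiz}. We use three
standard facts about a submodule $M\subseteq F$ \citep[see][for the first
two]{atiyah}.
\begin{itemize}
  \item \textit{Nakayama's lemma.} Elements of $M$ generate it if and only if
    their classes span the real vector space $M/\fm M$.
  \item \textit{Krull's theorem.} $\bigcap_k(M+\fm^kF)=M$.
  \item If $d=1$, then $\cO$ is a principal ideal domain, so $M$ is free of rank
    at most $K$.
\end{itemize}

For $\delta\in\cD$, define $e_\delta(t)=(e^{t\cdot\delta_a})_{a\in\cA}\in F$. Let
$M(S)$ be the submodule generated by $\{e_\delta:\delta\in S\}$. For a finite
signed measure $\mu$ whose variation has an exponential moment, put
$e_\mu=\int e_\delta\,\mu(d\delta)\in F$.

Replacing $S$ by $S-\tau$ and $h_a$ by $h_a(\cdot+\tau_a)$ preserves contrasts and
their degrees. We may therefore translate $S$ when convenient.

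\begin{lemma}\label{lem:uniform}
  There is an integer $k_*=k_*(K,d)$ such that
  $M(S)\cap\fm^{k_*+1}F\subseteq\fm M(S)$ for every $S$.
\end{lemma}

\begin{proof}
  Index the coefficients of an element of $F$ by exponents
  $(\alpha,a)\in\mathbb N^d\times\cA$. Order the exponents first by $|\alpha|$ and
  then lexicographically. Each exponent has finitely many predecessors, and the
  order is preserved by adding $\gamma\in\mathbb N^d$ to $\alpha$. The
  \textit{initial exponent} of $u\ne0$ is the least exponent with a nonzero
  coefficient. The \textit{diagram} $\cE(M)$ is the set of initial exponents of
  nonzero elements of $M$. It is closed under adding $\gamma$. By Dickson's
  lemma, every such set is generated by finitely many exponents, its
  \textit{vertices}, and there is no infinite strictly increasing chain of such
  sets.

  If $M\subseteq M'$ and $\cE(M)=\cE(M')$, then $M=M'$. Indeed, cancelling initial
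  terms repeatedly shows that $M'\subseteq M+\fm^kF$ for every $k$, and Krull's
  theorem applies.

  \textit{Step 1: for each $j$, only finitely many diagrams arise from $j$
  patterns.} For $x=(\delta^1,\ldots,\delta^j)\in\cD^j$, write
  $M_x=M(\{\delta^1,\ldots,\delta^j\})$. Let $\Omega\subseteq\cD^j$ be an
  irreducible real algebraic set. Its ring $\R[\Omega]$ of polynomial functions
  is an integral domain. The Taylor coefficients of $e_{\delta^i}$ are polynomials
  in $x$, so we may regard $e_{\delta^1},\ldots,e_{\delta^j}$ as vectors of formal
  series with coefficients in $\R[\Omega]$. Let $M_\Omega$ be the module they
  generate over $\R[\Omega][t]$. Let its diagram $\cE$ have vertices $\beta_i$,
  attained by $G_i\in M_\Omega$ with initial coefficients $c_i\ne0$.

  We claim that $\cE(M_x)=\cE$ whenever $x\in\Omega$ and $\prod_ic_i(x)\ne0$.
  Evaluating the $G_i$ at $x$ gives $\cE\subseteq\cE(M_x)$. Conversely, let
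  $\beta\in\cE(M_x)$. After truncating the multipliers of the generators, $\beta$
  is the initial exponent of $G(x)$ for some $G\in M_\Omega$. Let $\beta'\le\beta$
  be the initial exponent of $G$, with coefficient $b\in\R[\Omega]$. If
  $\beta'<\beta$, then $b(x)=0$. Write $\beta'=\gamma+\beta_i$ and replace $G$ by
  $c_iG-bt^\gamma G_i$. This raises the initial exponent of $G$, and multiplies
  $G(x)$ by $c_i(x)\ne0$. After finitely many steps $\beta'=\beta$, so
  $\beta\in\cE$. This proves the claim.

  The remaining points of $\Omega$ form a proper algebraic subset. Noetherian
  induction on $\Omega$ completes the step.

  \textit{Step 2: only finitely many diagrams $\cE(M(S))$ arise.} Consider the
  finite chains $\cE_1\subsetneq\cdots\subsetneq\cE_j$ in which $\cE_i$ arises
  from $i$ patterns. They form a tree, which is finitely branching by Step~1 and
  has no infinite branch. By K\"onig's lemma it is finite. Given $S$, choose
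  $\delta^1,\delta^2,\ldots\in S$ so that each enlarges the module generated so
  far, until this module is $M(S)$. The diagrams increase strictly, so
  $\cE(M(S))$ occurs in the tree.

  \textit{Step 3.} Let $k_*$ be the largest degree $|\alpha|$ of a vertex of these
  diagrams. Let $M=M(S)$ and $0\ne u\in M\cap\fm^{k_*+1}F$. The initial exponent
  of $u$ is a vertex plus some $\gamma\ne0$. Its initial term can therefore be
  cancelled by an element $t^\gamma G\in\fm M$. Repeating this gives
  $u\in\fm M+\fm^kF$ for every $k$, so $u\in\fm M$ by Krull's theorem.
\end{proof}

For a tuple $h$ of polynomials, define the linear functional
\[
  \ell_h(u)=\sum_{a\in\cA}\big(h_a(\partial_t)u_a\big)(0),\qquad u\in F.
\]
The $\ell_h$ with all degrees at most $k$ are exactly the linear functionals on
$F$ that vanish on $\fm^{k+1}F$.

\begin{lemma}\label{lem:dual}
  Let $M=M(S)$.
  \begin{enumerate}
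    \item A tuple $h$ is a contrast for $S$ if and only if $\ell_h$ vanishes on
      $\fm M$. In that case $q(\delta)=\ell_h(e_\delta)$.
    \item The map $\ell\mapsto(\delta\mapsto\ell(e_\delta))$ is an isomorphism
      from the dual of $M/\fm M$ onto $\cQ(S)$, and $\cQ(S)=\cQ_{k_*}(S)$.
    \item If $\mu$ is concentrated on $S$, then $e_\mu\in M$, and
      $\ell_h(e_\mu)=\int q\,d\mu$ for every contrast $h$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $h$ have degree at most $k$. Then
  \[
    \sum_ah_a(y+\delta_a)=\ell_h(e^{t\cdot y}e_\delta)
    =\sum_{|\alpha|\le k}\frac{y^\alpha}{\alpha!}\,\ell_h(t^\alpha e_\delta).
  \]
  So $h$ is a contrast exactly when $\ell_h(t^\alpha e_\delta)=0$ for all
  $\alpha\ne0$ and $\delta\in S$. These elements span $\fm M$ modulo $\fm^{k+1}F$,
  which proves the first part.

  The classes of the $e_\delta$ span $M/\fm M$, so the map in the second part is
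  injective. Its image contains $\cQ(S)$ by the first part. Now let $\ell$ be a
  functional on $M$ that vanishes on $\fm M$. By Lemma~\ref{lem:uniform}, it
  extends to $M+\fm^{k_*+1}F$ so as to vanish on the second summand. Extend it
  further to $F$. The result is $\ell_h$ for a contrast $h$ of degree at most
  $k_*$. Thus the image lies in $\cQ_{k_*}(S)$.

  For the third part, Taylor coefficients may be computed under the integral.
  This gives the formula for $\ell_h(e_\mu)$. It also shows that the class of
  $e_\mu$ in the finite-dimensional space $F/\fm^kF$ lies in the image of $M$, for
  every $k$. Krull's theorem gives $e_\mu\in M$.
\end{proof}

\subsection{Theorem~\ref{thm:count}}

\begin{proof}
  The first part is contained in Lemma~\ref{lem:dual}, and gives
  $\dim\cQ(S)\le K\binom{k_*+d}{d}$.

  If $d=1$, then $M=M(S)$ is free. Hence $\dim\cQ(S)=\dim M/\fm M$ is the rank of
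  $M$, which is at most $K$. Suppose that $S$ contains a curve as described and
  that the rank is less than $K$. Then some nonzero $c\in\cO^K$ satisfies
  $\sum_ac_a(t)e^{t\delta_a(s)}=0$ for all $s$, and for all $t$ in an interval on
  which $c$ converges. Differentiate $j=0,\ldots,K-1$ times in $s$ at $s_0$. The
  coefficient of $c_a(t)e^{t\delta_a(s_0)}$ in the $j$th equation is a polynomial
  in $t$ of degree at most $j$, whose $t^j$ coefficient is $\delta_a'(s_0)^j$. The
  determinant of this system is a polynomial in $t$. Its coefficient of
  $t^{K(K-1)/2}$ is the Vandermonde determinant of the velocities, which is
  nonzero. Thus $c=0$, a contradiction.

  In the third part, no nonzero functional on $M/\fm M$ vanishes on all the
  $e_\delta$ with $\delta\in T$. These therefore span $M/\fm M$, and $M(T)=M(S)$ by
  Nakayama's lemma. By Lemma~\ref{lem:dual}, $T$ and $S$ have the same contrasts.
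\end{proof}

\subsection{Theorem~\ref{thm:equivalence}}

\begin{proof}
  The first statement implies the second by \eqref{eq:moment}. Assume the second,
  and put $\lambda=\nu+\nu'$ and $M=M(T)$.

  \textit{Step 1: an identity between transforms.} Let $q_1,\ldots,q_p$ be a basis
  of $\cQ(T)$. These functions are continuous on $T=\supp\lambda$, so they are
  linearly independent in $L^2(\lambda)$. Their Gram matrix over a large enough
  ball is then invertible. Hence there are bounded functions $w_1,\ldots,w_p$ with
  $\int q_iw_j\,d\lambda=I(i=j)$. Put $u_j=e_{w_j\lambda}$. By
  Lemma~\ref{lem:dual}, the $u_j$ lie in $M$ and their classes form a basis of
  $M/\fm M$, so they generate $M$. The same lemma and the hypothesis give
  $e_{\nu-\nu'}\in\fm M$. Therefore
  \begin{equation}\label{eq:key}
    e_{\nu-\nu'}(t)=\sum_{j=1}^pb_j(t)u_j(t),\qquad b_j\in\fm.
  \end{equation}
  This identity also holds for complex $t$ near the origin.

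  \textit{Step 2: small kernels.} In this proof, write
  $\hat B(\xi)=\int e^{i\xi\cdot y}B(y)\,dy$. Let $\chi$ be a smooth, even, real
  function with compact support, equal to one on the unit ball. For large
  $\sigma$, define Schwartz functions $B_j$ by
  $\hat B_j(\xi)=b_j(i\xi)\chi(\sigma\xi)$. They are real because $b_j$ has real
  coefficients, and $\int B_j=b_j(0)=0$. By rescaling, $\|B_j\|_1$ is the $L^1$
  norm of the function with transform $b_j(i\xi/\sigma)\chi(\xi)$. This transform
  has fixed compact support, and tends to zero with all its derivatives as
  $\sigma\to\infty$. So $\|B_j\|_1\to0$. Fix $\sigma$ so large that
  \eqref{eq:key} holds for $|t|\le1/\sigma$ and that
  \[
    G=\varepsilon^{-1}\sum_j\|w_j\|_\infty|B_j|
  \]
  has integral $\gamma<1$.

  \textit{Step 3: a dominating density.} Let $\varphi_0$ be a Schwartz probability
  density whose transform is supported in $\{|\xi|\le1/\sigma\}$. The normalized
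  square of a real Schwartz function with half this bandwidth will do. Define
  \[
    \varphi=(1-\gamma)\sum_{k\ge0}G^{*k}*\varphi_0.
  \]
  This is a smooth probability density, and $\hat\varphi$ is supported in the same
  ball. It has all moments, because it is $\varphi_0$ convolved with the law of a
  geometric sum of variables that have all moments. Also
  $G*\varphi=\varphi-(1-\gamma)\varphi_0\le\varphi$. Thus
  \[
    c(y,\delta)=\sum_jw_j(\delta)\,(B_j*\varphi)(y)
  \]
  satisfies $|c(y,\delta)|\le\varepsilon\varphi(y)$ and $\int c(y,\delta)\,dy=0$.

  \textit{Step 4: the two DGPs.} In the first, let $\Delta\sim\nu$ and give
  $Y^{(0)}$ the conditional density $\varphi-c(\cdot,\Delta)$. In the second, let
  $\Delta\sim\nu'$ and use $\varphi+c(\cdot,\Delta)$. The vectors of characteristic
  functions of the $K$ potential outcomes both vanish for $|\xi|>1/\sigma$. For
  $|\xi|\le1/\sigma$, they are
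  \[
    \hat\varphi(\xi)\Big\{e_\nu-\sum_jb_je_{w_j\nu}\Big\}(i\xi)
    \qquad\text{and}\qquad
    \hat\varphi(\xi)\Big\{e_{\nu'}+\sum_jb_je_{w_j\nu'}\Big\}(i\xi).
  \]
  These are equal by \eqref{eq:key}. Give $(W,A)$ the same law in both DGPs,
  independently of the potential outcomes. The laws of $O$ then agree.
\end{proof}

\subsection{Corollary~\ref{cor:identified}}

\begin{proof}
  Functions of the differential moments are identified by \eqref{eq:moment}. For
  the converse, choose $T_0=\{\delta^1,\ldots,\delta^p\}\subseteq S$ such that
  evaluation on $T_0$ is a bijection from $\cQ(S)$ to $\R^p$. Let $\nu_0$ be
  uniform on $T_0$. Suppose that $\nu,\nu'\in\cP(S)$ agree on $\cQ(S)$, and mix
  each with $\nu_0$ with weight $\eta>0$. The support $T$ of the sum of the
  mixtures lies between $T_0$ and the closure of $S$. By continuity, $S$ and its
  closure have the same contrasts. By Theorem~\ref{thm:count}, the mixtures
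  therefore agree on $\cQ(T)$. By Theorem~\ref{thm:equivalence}, an identified
  $\theta$ takes the same value at both. Letting $\eta\downarrow0$ gives
  $\theta(\nu)=\theta(\nu')$.

  For the second part, suppose that $\E[f(\Delta)]$ is identified. Let
  $q_1,\ldots,q_p$ be the basis with $q_i(\delta^j)=I(i=j)$. For $\delta\in S$, the
  measure $[\delta]-\sum_jq_j(\delta)[\delta^j]$ annihilates $\cQ(S)$, including
  the constants. It is thus a multiple of the difference of two laws with the same
  differential moments. By the first part it annihilates $f$. Hence
  $f=\sum_jf(\delta^j)q_j\in\cQ(S)$.

  If the effect law is identified, then $\cQ(S)$ contains the indicator of every
  point of $S$, so $|S|=\dim\cQ(S)$. Conversely, this equality means that $\cQ(S)$
  contains every function on $S$.
\end{proof}

\subsection{Theorem~\ref{thm:explicit}}\label{app:explicit}

\begin{proof}
  For the first part, translate so that $0\in S$. Then $M(S)=\cO e_0+M'$, where
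  $M'$ is generated by the vectors $e_\delta-e_0$, regarded as elements of
  $\fm\cO^{K-1}$. Affine functions belong to $\cQ(S)$, and form a space of
  dimension $1+\dim\aff S$. By Lemma~\ref{lem:dual}, it suffices to generate $M'$
  with $\dim\aff S$ elements.

  If $K=2$, then $e^{t\cdot\delta_1}-1$ is $t\cdot\delta_1$ times a unit of $\cO$.
  So $M'$ is generated by the linear forms $t\cdot\delta_1$, for $\delta$ in a
  basis of $\aff S$. If $\aff S=\cD$, the linear parts $(t\cdot\delta_a)_{a\ge1}$
  span $\fm\cO^{K-1}/\fm^2\cO^{K-1}$. By Nakayama's lemma $M'=\fm\cO^{K-1}$, which
  has $d(K-1)$ generators.

  For the second part, a convex set has nonempty interior in its affine hull, and
  the condition that $h$ be a contrast is polynomial in $\delta$. So we may replace
  $S$ by its affine hull, and translate it to a linear space $L$. For $w\in L$, the
  derivative on $\R^d\times L$ in the direction $(-w_a,w)$ annihilates
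  $h_a(y+\delta_a)$. Applying these $K$ commuting derivatives to
  \eqref{eq:contrast} gives $\partial_w^Kq=0$ for every $w$. Thus $q$ has degree at
  most $K-1$. Identity \eqref{eq:contrast} holds separately in each homogeneous
  degree in $(y,\delta)$. Discarding the terms of $h$ of degree at least $K$
  therefore leaves $q$ unchanged.

  When $d=1$, a homogeneous tuple has the form $h_a(y)=c_ay^k$, and
  \[
    \sum_ac_a(y+x_a\cdot v)^k=\sum_{j=0}^k\binom kjy^{k-j}\sum_ac_a(x_a\cdot v)^j.
  \]
  This is free of $y$ exactly when $\sum_ac_a(x_a\cdot v)^j=0$ for all $v$ and all
  $j<k$. That is the stated condition on $c$.
\end{proof}

In the crossover example, $e_\delta=(1,e^{t_1v_1})\otimes(1,e^{t_2v_2})$. As $v_i$
varies, the $i$th factor generates the same module as $(1,1)$ and $(0,t_i)$. So
$M(S)$ has four generators, and $\dim\cQ(S)\le4$.

\subsection{Theorem~\ref{thm:complete}}

\begin{proof}
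  Constant effects give equal covariance matrices, so the first condition implies
  the second.

  Assume the second. Let $(\tilde Y,\tilde\Delta)$ be centered Gaussian with the
  covariance of $(Y^{(0)},\Delta)$. The vectors $\tilde Y+\tilde\Delta_a$ all have
  the law of $\tilde Y$. The support $L$ of $\tilde\Delta$ is a nonzero linear
  space parallel to $\aff S$. For $\eta>0$ and any contrast $h$ for $L$,
  \[
    \E[q(\eta\tilde\Delta)]=\sum_a\E[h_a(\eta\tilde Y+\eta\tilde\Delta_a)]
    =\sum_a\E[h_a(\eta\tilde Y)]=q(0).
  \]
  Write $\eta\tilde\Delta$ in independent standard normal coordinates on $L$.
  Replace each coordinate by the $K$-point Gauss--Hermite law, which matches
  moments through degree $2K-1$. This gives a nondegenerate law $\nu$ on a finite
  grid $T$. Elements of $\cQ(L)$ have degree at most $K-1$, by
  Theorem~\ref{thm:explicit}. Hence $\nu$ and $[0]$ agree on $\cQ(L)$, and no
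  nonzero element of $\cQ(L)$ vanishes on $T$. By Theorem~\ref{thm:count}, they
  agree on $\cQ(T\cup\{0\})$, and by Theorem~\ref{thm:equivalence}, $\nu$ can be
  hidden. Translate by a point $\tau$ in the relative interior of $S$, with $\eta$
  so small that $\tau+T\subseteq S$. This gives the first condition.

  Now let $d=1$ and write $\Delta_a=\tau_a+x_a\cdot V$. Let $\Sigma$ be the
  covariance matrix of $V$. It is nonzero exactly when $\Delta$ is nonconstant.
  The covariance of $V$ with $Y^{(0)}$ lies in the range of $\Sigma$, so it equals
  $-\Sigma m$ for some $m$. Then
  \begin{equation}\label{eq:var}
    \Var[Y^{(a)}]=\Var[Y^{(0)}]-m^\top\Sigma m+(x_a-m)^\top\Sigma(x_a-m).
  \end{equation}
  Thus the second condition implies the third. For the converse, let $v_0$
  correspond to a relative interior point of $S$ and let $U$ be a vector of
  independent random signs. Take $V=v_0+\eta\Sigma^{1/2}U$ with $\eta$ small, and
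  $Y^{(0)}=-m\cdot V$.

  Finally, the mean of $\Delta_b$ is identified and affine functions belong to
  $\cQ(S)$. By Corollary~\ref{cor:identified}, $\Var[\Delta_b]$ is therefore
  identified exactly when $(x_b\cdot v)^2\in\cQ(S)$. By the third part of
  Theorem~\ref{thm:explicit} with $k=2$, this is \eqref{eq:varid}. Summing
  \eqref{eq:var} with weights $c_a$ gives the formula.
\end{proof}

\subsection{Theorem~\ref{thm:local}}

The following lemma turns any perturbation of the joint law into one that no arm
can see. It is also used for Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:operator}
  Let $d=1$. Let $\lambda$ be a probability measure with compact support $T$ of
  diameter $R$, and let $q_1,\ldots,q_p$ be an orthonormal basis of $\cQ(T)$ in
  $L^2(\lambda)$. Put $u_j=e_{q_j\lambda}$.
  \begin{enumerate}
    \item There are signed measures $N$ and $N_{j,\delta}$, for $\delta\in T$,
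      supported in $[-KR,KR]$ and with total masses $1$ and $q_j(\delta)$. They are
      measurable in $\delta$ and have uniformly bounded variation. Writing
      $\tilde N(t)=\int e^{ty}N(dy)$, they satisfy
      \begin{equation}\label{eq:spline}
        \tilde N(t)\,e_\delta(t)=\sum_j\tilde N_{j,\delta}(t)\,u_j(t)
        \qquad\text{for all }t\in\mathbb C.
      \end{equation}
      The vectors $u_j(t)$ are linearly independent except at isolated $t$.
    \item For bounded measurable $s$ on $\R\times T$ with compact support, define
      \[
        (\cL s)(\cdot,\delta)=N*s(\cdot,\delta)
        -\sum_jq_j(\delta)\int N_{j,\delta'}*s(\cdot,\delta')\,\lambda(d\delta').
      \]
      The signed measure $(\cL s)(y,\delta)\,dy\,\lambda(d\delta)$ has zero image
      under each map $(y,\delta)\mapsto y+\delta_a$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A translation of $T$ multiplies each coordinate of both sides of
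  \eqref{eq:spline} by the same exponential. So assume that $0\in T$, which gives
  $|\delta_a|\le R$ on $T$. By Lemma~\ref{lem:dual} and Nakayama's lemma, the $u_j$
  generate the free module $M(T)$ of rank $p$, and hence form a basis. Write
  $e_\delta=\sum_jb_{j,\delta}u_j$ with $b_{j,\delta}\in\cO$. Applying the
  functional that corresponds to $q_j$ gives $b_{j,\delta}(0)=q_j(\delta)$.

  Choose a nonzero $p\times p$ minor $H$ of the matrix $(u_1,\ldots,u_p)$. It is
  entire, so its zeros are isolated. Cramer's rule gives
  $Hb_{j,\delta}=H_{j,\delta}$, where $H_{j,\delta}$ is the same minor with
  $e_\delta$ in place of $u_j$. Expanding the determinants shows that $H$ and
  $H_{j,\delta}$ are transforms of signed measures on $[-KR,KR]$. These measures
  are measurable in $\delta$ and have uniformly bounded variation.

  Let $H$ vanish to order $\kappa$ at the origin. Each $H_{j,\delta}$ then vanishes
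  to order at least $\kappa$. If a measure $\mu$ on $[-KR,KR]$ has mass zero, then
  $\tilde\mu(t)/t$ is the transform of $\mu((y,\infty))\,dy$. This measure is
  supported in the same interval, and its variation is at most $2KR$ times that of
  $\mu$. Apply this $\kappa$ times, and divide by the value of $H(t)/t^\kappa$ at
  zero. We obtain $N$ and $N_{j,\delta}$ with $\tilde N(0)=1$ and
  $\tilde N_{j,\delta}=\tilde Nb_{j,\delta}$. This proves \eqref{eq:spline} near the
  origin, and hence everywhere.

  For the second part, let $\tilde s(t,\delta)$ be the transform of $s$ in $y$. The
  vector of transforms of the $K$ images is
  \[
    \int\tilde s(t,\delta)\Big\{\tilde N(t)e_\delta(t)-\sum_j\tilde N_{j,\delta}(t)u_j(t)\Big\}\lambda(d\delta)=0.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  Let $\psi$ be a bounded probability density whose compact support, enlarged by
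  $KR$ on each side, lies in $I$. Put $s_1(y,\delta)=\psi(y)s(\delta)$. The function
  $\cL s_1$ is bounded and supported in $I\times T$. Adding
  $\varepsilon(\cL s_1)\,dy\,d\lambda$ to the true law therefore preserves
  nonnegativity for small $|\varepsilon|$. By Lemma~\ref{lem:operator}, it preserves
  every arm's distribution. It changes the effect law by $\varepsilon s\lambda$,
  because
  \[
    \int(\cL s_1)(y,\delta)\,dy=s(\delta)-\sum_jq_j(\delta)\int q_js\,d\lambda=s(\delta).
    \qedhere
  \]
\end{proof}

\subsection{Theorem~\ref{thm:sharp}}

\begin{proof}
  Apply Lemma~\ref{lem:operator} with $\lambda=\nu$ and $T=S$. All the sets in the
  theorem lie in the compact metric space of laws on $\R\times S$ with the same
  first marginal as $\pi$. It is therefore enough to prove the first two steps
  below.

  \textit{Step 1: limit points belong to $\cI_\infty$.} Let
  $\pi_\sigma\in\cI_\sigma$ converge to $\pi'$ along a sequence $\sigma\to\infty$.
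  Compatibility means that
  \[
    \int e^{i\xi z}\,e_\delta(i\xi/\sigma)\,d(\pi_\sigma-\pi)=0
    \qquad\text{for all }\xi\in\R.
  \]
  Multiply by $\tilde N(i\xi/\sigma)$, and use \eqref{eq:spline} and the linear
  independence of the $u_j$. For each $j$,
  \[
    \int e^{i\xi z}\,\tilde N_{j,\delta}(i\xi/\sigma)\,d(\pi_\sigma-\pi)=0,
  \]
  first outside an isolated set of $\xi$, and then everywhere by continuity. For
  fixed $\xi$, $\tilde N_{j,\delta}(i\xi/\sigma)\to q_j(\delta)$ uniformly in
  $\delta$. So $\int e^{i\xi z}q_j(\delta)\,d(\pi'-\pi)=0$ for all $\xi$ and $j$,
  which says that $\pi'\in\cI_\infty$.

  \textit{Step 2: each $\pi'\in\cI_\infty$ is approached.} Fix $\eta\in(0,1)$.
  Choose a continuous $\chi:\R\to[0,1-\eta]$ with compact support and
  $\E_\pi[1-\chi(Z)]\le2\eta$. Put $\mu=\chi(z)(\pi'-\pi)$. The variation of
  $\pi+\mu-\pi'$ is at most $4\eta$, and $q_j(\delta)\mu$ has zero first marginal
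  for each $j$. Let $J$ be a compact interval containing $\supp\chi+[-2,2]$, and
  let $c>0$ be the minimum of $\varphi$ on $J\times S$. Note that $c|J|\le1$.

  Let $\psi$ be a smooth probability density supported in $[-\omega,\omega]$, where
  $\omega\le\eta$. Partition $S$ into finitely many Borel cells $S_i$ of diameter
  at most $\rho\le\eta$ and positive $\nu$-measure. The Voronoi cells of a maximal
  $\rho/2$-separated set will do, since $\nu$ has support $S$. Define
  \[
    s(z,\delta)=\frac1{\nu(S_i)}\int\psi(z-z')\,\mu(dz',S_i),\qquad\delta\in S_i.
  \]
  This function is bounded, is Lipschitz in $z$ uniformly in $\delta$, and vanishes
  unless $z\in\supp\chi+[-1,1]$. The measure $s\,dz\,d\nu$ is within $O(\eta)$ of
  $\mu$ in bounded Lipschitz norm. We have $\mu\ge-(1-\eta)\pi$, and $\varphi$ is
  uniformly continuous and positive on $J\times S$. So for all small $\omega$ and
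  $\rho$,
  \begin{equation}\label{eq:slack}
    s(z,\delta)\ge-(1-\eta/2)\,\varphi(z\mid\delta).
  \end{equation}
  Let $\bar q_j$ equal the $\nu$-average of $q_j$ on each cell. Then
  \[
    \int q_j(\delta)s(z,\delta)\,\nu(d\delta)
    =\int\psi(z-z')\,(\bar q_j-q_j)(\delta')\,\mu(dz',d\delta').
  \]
  For fixed $\psi$, this tends to zero uniformly in $z$ as $\rho\to0$. Fix $\psi$,
  and then $\rho$, so that \eqref{eq:slack} holds and
  $\Pi s(z,\delta)=\sum_jq_j(\delta)\int q_js(z,\cdot)\,d\nu$ satisfies
  $\|\Pi s\|_\infty\le\eta c/4$.

  Apply $\cL$ to $(y,\delta)\mapsto s(y/\sigma,\delta)$, and let
  $s_\sigma(z,\delta)$ be the result evaluated at $(\sigma z,\delta)$. The masses,
  supports, and variation bounds in Lemma~\ref{lem:operator} give
  \[
    \|s_\sigma-(s-\Pi s)\|_\infty=O(1/\sigma).
  \]
  For large $\sigma$, $s_\sigma$ is supported in $J\times S$ and
  $\|s_\sigma-s\|_\infty\le\eta c/2$. By \eqref{eq:slack},
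  $\pi+s_\sigma\,dz\,d\nu$ is nonnegative. It belongs to $\cI_\sigma$ by
  Lemma~\ref{lem:operator}. Since $c|J|\le1$, its distance from $\pi'$ is at most an
  absolute constant times $\eta$.

  \textit{Step 3: the bounds.} For continuous $f$, the infimum of $\int f\,d\pi'$
  over $\cI_\sigma$ now converges to the infimum over $\cI_\infty$. Conditioning on
  $Z$ shows that the latter is at least the stated expression. The set of pairs
  $(m,\nu')$ with $\int\mathbf q\,d\nu'=m$ is compact, and $\int f\,d\nu'$ is
  continuous on it. A minimizer can therefore be chosen as a Borel function of $m$
  \citep[Proposition~7.33]{bertsekas}. Using it as the conditional law of $\Delta$
  given $Z$ attains the expression. For the upper bound, replace $f$ by $-f$.
\end{proof}

\subsection{Theorem~\ref{thm:minimax}}

\begin{proof}
  Constants may depend on $S$, $f$, $k$, and $\eta$. We take $\sigma\ge1$.

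  \textit{Upper bound.} Let $q\in\cQ_k(S)$ attain $\varepsilon_k$, with a contrast
  $h$ of degree at most $k$. The estimator $(K/n)\sum_{i=1}^nh_{A_i}(Y_i)$ is
  unbiased for $\E[q(\Delta)]$ and has variance at most $C\sigma^{2k}/n$. Its bias
  for $\E[f(\Delta)]$ is at most $\varepsilon_k$.

  \textit{Lower bound.} Assume that $\varepsilon_k>0$. By the Hahn--Banach and Riesz
  theorems, some signed measure $\mu$ on $S$ has variation $2$, annihilates
  $\cQ_k(S)$, and satisfies $\int f\,d\mu=2\varepsilon_k$. By Lemma~\ref{lem:dual},
  every linear functional that vanishes on $\fm M(S)+\fm^{k+1}F$ also vanishes at
  $e_\mu$. So $e_\mu$ lies in this subspace. There are thus
  $\delta^1,\ldots,\delta^p\in S$, with $p\ge1$, and polynomials $b_j$ of degree at
  most $k$ such that
  \begin{equation}\label{eq:jet}
    b_j(0)=0\qquad\text{and}\qquad e_\mu-\sum_jb_je_{\delta^j}\in\fm^{k+1}F.
  \end{equation}

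  Let $\varphi(y)\propto\exp(-c\sqrt{1+|y|^2})$ be a density on $\R^d$, with $c$ so
  large that $\int e^{|y|}\varphi(y)\,dy\le3/2$. Put
  $\varphi_\sigma(y)=\sigma^{-d}\varphi(y/\sigma)$. All derivatives of $\log\varphi$
  are bounded. Hence, uniformly for $x$ in a bounded set,
  \begin{equation}\label{eq:deriv}
    \varphi_\sigma(y-x)\asymp\varphi_\sigma(y),\qquad
    |\partial^\alpha\varphi_\sigma(y-x)|\le C_\alpha\sigma^{-|\alpha|}\varphi_\sigma(y).
  \end{equation}
  Define the following measures for $(Y^{(0)},\Delta)$:
  \[
    \bar P=\varphi_\sigma\otimes\Big\{\frac{1-\eta}2|\mu|+\frac\eta p\sum_j[\delta^j]\Big\},
    \qquad
    \Gamma=\varphi_\sigma\otimes\mu-\sum_j\big(b_j(-\partial)\varphi_\sigma\big)\otimes[\delta^j],
  \]
  and $P_\pm=\bar P\pm\gamma(1-\eta)\Gamma/2$. Since $b_j(0)=0$, the function
  $b_j(-\partial)\varphi_\sigma$ integrates to zero and is at most
  $C\varphi_\sigma/\sigma$ in absolute value. So for $\sigma\ge\sigma_0$, both
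  $P_\pm$ are probability measures, and under each the density of $Y^{(0)}$ is at
  most $4\varphi_\sigma/3$. Both therefore belong to the model. The effect marginal
  of $\Gamma$ is $\mu$, so their values of $\E[f(\Delta)]$ differ by
  $2\gamma(1-\eta)\varepsilon_k$.

  The image of $\Gamma$ in arm $a$ has density
  \[
    \int\varphi_\sigma(y-\delta_a)\,\mu(d\delta)
    -\sum_j\big(b_j(-\partial)\varphi_\sigma\big)(y-\delta_a^j).
  \]
  Expand about $y$, keeping derivatives of $\varphi_\sigma$ of order at most $k$.
  The coefficient of $(-\partial)^\alpha\varphi_\sigma(y)$ is the coefficient of
  $t^\alpha$ in the $a$th coordinate of $e_\mu-\sum_jb_je_{\delta^j}$. It vanishes by
  \eqref{eq:jet}. By \eqref{eq:deriv}, the remainder is at most
  $C\sigma^{-k-1}\varphi_\sigma(y)$ in absolute value, while the density of $\bar P$
  in arm $a$ is at least $\varphi_\sigma/C$. The densities $p_\pm$ of $Y^{(a)}$ under
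  $P_\pm$ thus satisfy
  \[
    \int(\sqrt{p_+}-\sqrt{p_-})^2\le\int\frac{(p_+-p_-)^2}{p_++p_-}\le C\gamma^2\sigma^{-2k-2}.
  \]
  The total variation distance $\mathrm{TV}$ between the two laws of the sample is
  then at most $C\gamma\sqrt n\,\sigma^{-k-1}$. Le Cam's two-point inequality gives
  $\mathcal R_n(\sigma)\ge\gamma(1-\eta)\varepsilon_k(1-\mathrm{TV})$, as required.

  For the first consequence, take $\gamma=1$ and then let $\eta\downarrow0$. For the
  second, $\varepsilon_k=0<\varepsilon_{k-1}$. Use the upper bounds of orders $0$ and
  $k$, and the lower bound of order $k-1$ with
  $\gamma=\min\{1,\sigma^k/(2C\sqrt n)\}$.
\end{proof}

\end{document}
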